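\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\IF}{\operatorname{IF}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\given}{\cdot}
\newcommand{\w}{\omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Least Squares Proof of the Factorization\\
of Path Weights in Concentration Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a concentration graph model, each path between two vertices carries a weight, and these weights add up to the covariance of the two variables. Roverato and Castelo showed that adjusting for variables outside a path divides its weight by an inflation factor, so that the weight keeps its sign and cannot grow in absolute value. Their proof rests on four results on partitioned matrices: the inversion rule, the determinant identities of Jacobi and Schur, and Fischer's inequality. We prove the full theorem without assuming any of them. Cramer's rule, applied to the normal equations of a single regression, expresses both the weight and the inflation factor through the same product of partial variances, and every assertion can be read off this product. The same equations also give the covariance decomposition itself and the corresponding results for inflated correlations.
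\end{abstract}

\section{Introduction}

A concentration graph displays the zero pattern of an inverse covariance matrix, and its paths show along which routes two variables may be associated \citep{lauritzen1996}. \citet{jones2005} made this quantitative by writing each covariance as a sum of path weights. The meaning of these weights was clarified by \citet{roverato2017} for single edges and by \citet{roverato2020} for all paths. The main result of the latter paper, Theorem~5.2 in the numbering of its arXiv version, factorizes a weight into a partial weight and an inflation factor, and compares the signs and the sizes of the two weights. Its proof is brief because the work is done by general results on partitioned matrices.

In this article we prove that theorem directly from the definitions, using only least squares projection and Cramer's rule. The weight is defined by minors of the concentration matrix, whereas the inflation factor is defined by minors of the covariance matrix. The link between them is that the covariance matrix sends the coefficients of a regression residual to its covariances, and the concentration matrix sends these back. The two vectors have only one nonzero position in common, and solving for that position in both directions is the only computation needed.

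The individual steps have a history. \citet[Section~3.2]{giscard2016} recovered the weights of \citet{jones2005} from a telescoping product of ratios of minors of the concentration matrix, a device that is also standard for loop-erased walks \citep{lawler2018}. Writing a squared distance as a ratio of Gram determinants is classical, and so is its use in proving determinant inequalities \citep[Chapter~IX]{gantmacher1959}. \citet[Appendix~B]{pena2018} expressed undirected path weights through regression coefficients and inflation factors, and \citet{roverato2021} factorized inflated correlation weights into vertex and edge terms. For singly connected path diagrams, \citet{pena2023} used products of ratios of partial variances to compare covariances with partial covariances. Our contribution is to obtain the two telescoping products from one equation, and to show that they suffice for the whole theorem. We claim no novelty for the statements.

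Section~\ref{SEC:notation} contains the definitions. The proof consists of Lemma~\ref{THM:lemma} and the paragraph that follows Theorem~\ref{THM:main}. Sections~\ref{SEC:decomposition} and~\ref{SEC:generalized}, which the proof does not need, extend the method to the other two theorems stated in \citet{roverato2020}.

\section{Background and notation}\label{SEC:notation}

\subsection{Concentration graphs and residuals}

Let $X=(X_v)_{v\in V}$, with $V$ finite, be a centred random vector with positive definite covariance matrix $\Sigma=\{\sigma_{uv}\}$ and concentration matrix $K=\Sigma^{-1}=\{\kappa_{uv}\}$. Normality is not assumed. For $S\subseteq V$ we put $\bar S=V\setminus S$, and we abbreviate a principal submatrix $M_{SS}$ to $M_S$. Its determinant is $|M_S|$, with $|M_\emptyset|=1$.

Throughout, $K$ is adapted to an undirected graph $\G=(V,\E)$, meaning that $\kappa_{uv}=0$ whenever $u$ and $v$ are distinct and nonadjacent. A path $\pi=\langle v_1,\dots,v_k\rangle$ lists $k\geq2$ distinct vertices, each adjacent to the next. We write $P$ for its vertex set, $\E(\pi)$ for its $k-1$ edges, and $P_i=\{v_1,\dots,v_i\}$, with $P_0=\emptyset$. The set of paths from $x$ to $y$ with all their vertices in $A$ is denoted by $\Pi^A_{xy}$.

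Let $X_{v\given S}$ be the residual of the least squares projection of $X_v$ on the linear span of $X_S$. Because a residual is uncorrelated with its regressors, the partial covariances satisfy
\begin{align}\label{EQN:residual}
\sigma_{uv\given S}=\cov(X_{u\given S},X_{v\given S})=\cov(X_u,X_{v\given S}),
\end{align}
and they vanish for $u\in S$. We write $\Sigma_{AA\given S}=\{\sigma_{uv\given S}\}_{u,v\in A}$. The partial variance $\sigma_{vv\given S}$ is the minimum of $\operatorname{var}(X_v-\beta^\top X_S)$ over $\beta$. More regressors cannot raise this minimum, and $\Sigma$ is positive definite, so that
\begin{align}\label{EQN:monotone}
\sigma_{vv\given S}\geq\sigma_{vv\given T}>0
\qquad\text{for } S\subseteq T\subseteq V\setminus\{v\}.
\end{align}

\subsection{Path weights and inflation factors}

Let $\Gamma$ be a positive definite matrix indexed by a set $A\supseteq P$, with inverse $\Theta=\{\theta_{uv}\}$. Following \citet{jones2005}, the weight of $\pi$ relative to $\Gamma$ is
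\begin{align}\label{EQN:weight}
\w(\pi,\Gamma)=\frac{|\Theta_{A\setminus P}|}{|\Theta|}\prod_{\{u,v\}\in\E(\pi)}(-\theta_{uv}),
\end{align}
where the usual sign $(-1)^{k+1}$ has been distributed over the edges. The choices $\Gamma=\Sigma$ and $\Gamma=\Sigma_{AA\given\bar A}$ give the covariance weight and the partial covariance weight, respectively. For a set $B$ disjoint from $P$, the inflation factor of \citet{fox1992} is
\begin{align}\label{EQN:IF}
\IF_P^B=\frac{|\Sigma_P|\,|\Sigma_B|}{|\Sigma_{P\cup B}|},
\end{align}
and $\IF_P$ stands for $\IF_P^{\bar P}$.

\section{Partial variances}\label{SEC:variances}

We need Cramer's rule in its simplest case. If $M$ is a nonsingular matrix indexed by $T$, $e_v$ is the unit vector at $v\in T$ and $Mz=t\,e_v$, then $z_v=t\,|M_{T\setminus\{v\}}|/|M|$.

\begin{lemma}\label{THM:lemma}
For every $S\subset V$ and $v\in\bar S$ it holds that
\begin{align}\label{EQN:lemma}
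\frac{|K_{\bar S\setminus\{v\}}|}{|K_{\bar S}|}
=\sigma_{vv\given S}
=\frac{|\Sigma_{S\cup\{v\}}|}{|\Sigma_S|}.
\end{align}
Furthermore, $K_{\bar S}$ is the inverse of $\Sigma_{\bar S\bar S\given S}$.
\end{lemma}

\begin{proof}
Write $X_{v\given S}=a^\top X$, so that $a_v=1$ and $a$ vanishes outside $S\cup\{v\}$. By (\ref{EQN:residual}), the vector $b=\Sigma a$ has entries $b_u=\sigma_{uv\given S}$ and vanishes on $S$. Hence the rows $\bar S$ of $Kb=a$ and the rows $S\cup\{v\}$ of $\Sigma a=b$ read
\begin{align*}
K_{\bar S}\,b_{\bar S}=e_v,
\qquad
\Sigma_{S\cup\{v\}}\,a_{S\cup\{v\}}=\sigma_{vv\given S}\,e_v.
\end{align*}
Cramer's rule for $b_v=\sigma_{vv\given S}$ in the first system, and for $a_v=1$ in the second, gives (\ref{EQN:lemma}). The first system, taken for all $v\in\bar S$, is the last assertion, because $b_{\bar S}$ is column $v$ of $\Sigma_{\bar S\bar S\given S}$.
\end{proof}

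\section{Factorization of covariance path weights}\label{SEC:main}

The left-hand side of (\ref{EQN:lemma}) involves the minors that define weights, and the right-hand side those that define inflation factors. It only remains to multiply along the path.

\begin{theorem}[\citealp{roverato2020}]\label{THM:main}
Let $K=\Sigma^{-1}$ be adapted to $\G$, let $\pi$ be a path in $\G$ with vertex set $P$, and let $P\subseteq A\subseteq V$. Then
\begin{align*}
\w(\pi,\Sigma)=\w(\pi,\Sigma_{AA\given\bar A})\times\IF_P^{\bar A}.
\end{align*}
Moreover,
\begin{align*}
\sgn\w(\pi,\Sigma)=\sgn\w(\pi,\Sigma_{AA\given\bar A}),
\qquad
|\w(\pi,\Sigma)|\geq|\w(\pi,\Sigma_{AA\given\bar A})|,
\end{align*}
and, if the weights are nonzero, their absolute values agree exactly when $\IF_P^{\bar A}=1$.
\end{theorem}

\begin{proof}
Put $B=\bar A$ and
\begin{align*}
c=\prod_{\{u,v\}\in\E(\pi)}(-\kappa_{uv}),
\qquad
g(B)=\prod_{i=1}^k\sigma_{v_iv_i\given B\cup P_{i-1}}.
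\end{align*}
Take $S=B\cup P_{i-1}$ and $v=v_i$ in (\ref{EQN:lemma}) and multiply over $i$. Both sides telescope, leaving
\begin{align}\label{EQN:telescope}
\frac{|K_{A\setminus P}|}{|K_A|}=g(B)=\frac{|\Sigma_{P\cup B}|}{|\Sigma_B|}.
\end{align}
This includes the case $A=V$, $B=\emptyset$. Since $\Sigma_{AA\given B}$ has inverse $K_A$, the definitions (\ref{EQN:weight}) and (\ref{EQN:IF}) become
\begin{align}\label{EQN:product}
\w(\pi,\Sigma)=c\,g(\emptyset),
\qquad
\w(\pi,\Sigma_{AA\given B})=c\,g(B),
\qquad
\IF_P^B=\frac{g(\emptyset)}{g(B)},
\end{align}
which proves the factorization. By (\ref{EQN:monotone}), applied factor by factor, $g(\emptyset)\geq g(B)>0$. So both weights have the sign of $c$ and the inequality holds. For $c\neq0$ it is an equality exactly when $g(\emptyset)=g(B)$, that is, when $\IF_P^B=1$.
\end{proof}

It is useful to compare this argument with that of \citet{roverato2020}, which has four inputs:
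\begin{enumerate}
\item[(a)] the formula for the inverse of a partitioned matrix, to identify the inverse of $\Sigma_{AA\given\bar A}$;
\item[(b)] Jacobi's identity for complementary minors, applied to both $K$ and $K_A$;
\item[(c)] Schur's determinant identity, through their Lemma~3.1, to rewrite the inflation factor;
\item[(d)] the bound $\IF_P^{\bar A}\geq1$, which is Fischer's inequality and is quoted without proof.
\end{enumerate}
With these granted their proof also takes only a few lines, but they contain the substance of the theorem. In particular, given the factorization, the inequality between two nonzero weights is a restatement of (d). Above, the single computation in Lemma~\ref{THM:lemma}, together with (\ref{EQN:monotone}), replaces all four. No determinant of a partial covariance matrix is formed, and the inflation factor appears in the form in which it is defined. In fact (b) and (d) come out as by-products. The derivation of (\ref{EQN:telescope}) is valid for any ordered set $P$, its case $B=\emptyset$ is Jacobi's identity for principal minors, and $g(\emptyset)\geq g(B)$ is Fischer's inequality.

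The product $g$ also shows when adjustment leaves a nonzero weight unchanged. By uniqueness of least squares projections, $g(\emptyset)=g(B)$ holds exactly when each residual $X_{v_i\given P_{i-1}}$ is already uncorrelated with $X_B$. These $k$ residuals span the same space as $X_P$, so the condition is that $X_P$ and $X_B$ be uncorrelated.

\section{Covariance decomposition over $\G$}\label{SEC:decomposition}

The proof of Theorem~\ref{THM:main} does not use the fact that weights add up to covariances. This fact follows from one more row of the equation $Kb=a$. The resulting recursion generates the weights in the product form of \citet{giscard2016}.

\begin{proposition}[\citealp{jones2005}]\label{THM:JW}
For every $A\subseteq V$ and distinct $x,y\in A$,
\begin{align*}
\sigma_{xy\given\bar A}=\sum_{\pi\in\Pi^A_{xy}}\w(\pi,\Sigma_{AA\given\bar A}).
\end{align*}
\end{proposition}

\begin{proof}
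Put $B=\bar A$, write $X_{y\given B\cup\{x\}}=a^\top X$ and let $b=\Sigma a$. This residual is uncorrelated with $X_{x\given B}$, so that $\sigma_{xy\given B}+a_x\sigma_{xx\given B}=0$. Substituting $a_x$ from row $x$ of $Kb=a$ gives
\begin{align*}
\sigma_{xy\given B}=\sum_{u\in A\setminus\{x\}}\sigma_{xx\given B}\,(-\kappa_{xu})\,\sigma_{uy\given B\cup\{x\}},
\end{align*}
where only neighbours of $x$ contribute. We use induction on the size of $A$. By (\ref{EQN:product}), the term $u=y$ is the weight of $\langle x,y\rangle$ if that edge is present, and it is zero otherwise. This settles the case $A=\{x,y\}$. For a neighbour $u\neq y$, the induction hypothesis expands $\sigma_{uy\given B\cup\{x\}}$ over $\Pi_{uy}^{A\setminus\{x\}}$. By (\ref{EQN:product}) again, the factor $\sigma_{xx\given B}(-\kappa_{xu})$ turns the weight of each such path into the weight, relative to $\Sigma_{AA\given B}$, of the same path preceded by $x$. Every member of $\Pi^A_{xy}$ arises exactly once.
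\end{proof}

Two cases are worth recording. Let $\pi$ be a path from $x$ to $y$. If $\pi$ is chordless, that is, if $\E(\pi)$ contains every edge of $\G$ within $P$, then $\Pi^P_{xy}=\{\pi\}$. Theorem~\ref{THM:main} with $A=P$ then gives $\w(\pi,\Sigma)=\sigma_{xy\given\bar P}\times\IF_P$. If $\pi$ is the only path from $x$ to $y$ in $\G$, then it is chordless and its weight is $\sigma_{xy}$, so that $\sigma_{xy}=\sigma_{xy\given\bar P}\times\IF_P$.

\section{Generalized path weights}\label{SEC:generalized}

Normalized measures of association are covariances of rescaled variables $\delta_vX_v$, with $\delta_v\neq0$, and the effect of rescaling can be seen directly in (\ref{EQN:product}). Each partial variance of $X_v$ is multiplied by $\delta_v^2$, whereas $\kappa_{uv}$ is divided by $\delta_u\delta_v$. An inner vertex of a path lies on two of its edges and an endpoint on one. Therefore all the weights and partial weights of a path from $x$ to $y$ are multiplied by $\delta_x\delta_y$, and its inflation factors do not change. This gives Lemma~6.1 of \citet{roverato2020}.

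For $\delta_v=\kappa_{vv}^{1/2}$, the rescaled variables have as covariance matrix the inflated correlation matrix
\begin{align*}
\Omega^V=\{\varrho^V_{uv}\}=\diag(K)^{1/2}\,\Sigma\,\diag(K)^{1/2}.
\end{align*}
Their partial covariance matrix given $\bar P$ is
\begin{align*}
\Omega^P_{PP\given\bar P}=\{\varrho^P_{uv\given\bar P}\}
=\diag(K_P)^{1/2}\,\Sigma_{PP\given\bar P}\,\diag(K_P)^{1/2},
\end{align*}
which, by Lemma~\ref{THM:lemma}, is the inflated correlation matrix formed from $\Sigma_{PP\given\bar P}$. The off-diagonal entries of $(\Omega^V)^{-1}$ are $-r_{uv}$, where $r_{uv}=-\kappa_{uv}/(\kappa_{uu}\kappa_{vv})^{1/2}$ is the partial correlation of $X_u$ and $X_v$ given all the other variables. We thus obtain Theorem~6.3 of \citet{roverato2020}.

\begin{corollary}
Let $\pi$ be a path from $x$ to $y$ in $\G$ and let $r_\pi=\prod_{\{u,v\}\in\E(\pi)}r_{uv}$. Then
\begin{align*}
\w(\pi,\Omega^V)=|\Omega^V_{PP}|\,r_\pi,
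\qquad
\w(\pi,\Omega^P_{PP\given\bar P})=|\Omega^P_{PP\given\bar P}|\,r_\pi,
\end{align*}
and the following hold:
\begin{enumerate}
\item[(i)] $\w(\pi,\Omega^V)=\w(\pi,\Omega^P_{PP\given\bar P})\times\IF_P$;
\item[(ii)] when $\pi$ is chordless, the weight on the right of (i) equals $\varrho^P_{xy\given\bar P}$;
\item[(iii)] when no other path joins $x$ and $y$, the weight on the left of (i) equals $\varrho^V_{xy}$, and hence $\varrho^V_{xy}=\varrho^P_{xy\given\bar P}\times\IF_P$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply the previous results to the rescaled variables, for which $c=r_\pi$. The first formula follows from (\ref{EQN:telescope}) and (\ref{EQN:product}) with $B=\emptyset$, and the second from (\ref{EQN:weight}) with $A=P$ and the last assertion of Lemma~\ref{THM:lemma}. Statement (i) is Theorem~\ref{THM:main} with $A=P$, whereas (ii) and (iii) are the two cases at the end of Section~\ref{SEC:decomposition}.
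\end{proof}

\begin{thebibliography}{99}

\bibitem[Fox and Monette(1992)]{fox1992}
Fox, J. and G. Monette (1992). Generalized collinearity diagnostics. \emph{Journal of the American Statistical Association} 87, 178--183.

\bibitem[Gantmacher(1959)]{gantmacher1959}
Gantmacher, F.~R. (1959). \emph{The Theory of Matrices}, Volume~1. New York: Chelsea.

\bibitem[Giscard et~al.(2016)]{giscard2016}
Giscard, P.-L., Z. Choo, S.~J. Thwaite, and D. Jaksch (2016). Exact inference on Gaussian graphical models of arbitrary topology using path-sums. \emph{Journal of Machine Learning Research} 17. arXiv:1410.7165.

\bibitem[Jones and West(2005)]{jones2005}
Jones, B. and M. West (2005). Covariance decomposition in undirected Gaussian graphical models. \emph{Biometrika} 92, 779--786.

\bibitem[Lauritzen(1996)]{lauritzen1996}
Lauritzen, S.~L. (1996). \emph{Graphical Models}. Oxford: Oxford University Press.

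\bibitem[Lawler(2018)]{lawler2018}
Lawler, G.~F. (2018). Topics in loop measures and the loop-erased walk. \emph{Probability Surveys} 15. arXiv:1709.07531.

\bibitem[Pe{\~n}a(2018)]{pena2018}
Pe{\~n}a, J.~M. (2018). Unifying Gaussian LWF and AMP chain graphs to model interference. arXiv:1811.04477.

\bibitem[Pe{\~n}a(2023)]{pena2023}
Pe{\~n}a, J.~M. (2023). Factorization of the partial covariance in singly-connected path diagrams. \emph{Proceedings of Machine Learning Research} 213. arXiv:2002.05226.

\bibitem[Roverato(2021)]{roverato2021}
Roverato, A. (2021). On the interpretation of inflated correlation path weights in concentration graphs. \emph{Statistical Methods \& Applications} 30.

\bibitem[Roverato and Castelo(2017)]{roverato2017}
Roverato, A. and R. Castelo (2017). The networked partial correlation and its application to the analysis of genetic interactions. \emph{Journal of the Royal Statistical Society, Series C} 66. arXiv:1510.02510.

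\bibitem[Roverato and Castelo(2020)]{roverato2020}
Roverato, A. and R. Castelo (2020). Path weights in concentration graphs. \emph{Biometrika} 107, 705--722. arXiv:1907.05781.

\end{thebibliography}
\end{document}
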